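# Complex gluon poles in the Refined Gribov-Zwanziger scenario to all loop orders in the Landau gauge

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the parameters favored by lattice data, the tree-level gluon propagator of the Refined Gribov-Zwanziger (RGZ) theory has two complex conjugate poles. One-loop fits have indicated that they survive the first quantum correction. In this work, we prove that they survive at every order of perturbation theory, for every SU(N) and all parameters with complex tree-level poles. Their positions and residues are infrared finite. At each order, the propagator near a pole $p^2=z_+$ consists of a simple pole, a constant and a remainder $O(\delta\ln\delta)$, with $\delta=p^2-z_+$. We compute the one-loop coefficient of $\delta\ln\delta$ and show that it never vanishes. The estimate is therefore sharp, and each pole is also a branch point. The ghost propagator is discussed as well.

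## I. Introduction

Gluon and ghost correlation functions probe infrared Yang-Mills (YM) dynamics in a way that is accessible both on the lattice and in the continuum. Continuum computations must face the fact that the Landau gauge condition has several solutions on a single gauge orbit [1]. Excluding the infinitesimal Gribov copies [2] and allowing for dimension-two condensates leads to the RGZ action [3]. Its tree-level gluon propagator describes the low-momentum lattice data well [4], and the fits place its poles at complex conjugate values of $p^2$. Such poles are incompatible with reflection positivity and are often read as a sign of confinement.

To our knowledge, their stability has been examined only at one loop. De Brito and Pereira [5] computed the one-loop propagator and fitted it to SU(2) and SU(3) data. At the fitted parameters, they evaluated the first-order displacement of the poles and found numerically that positivity is violated. Barrios, Mintz, Palhares and Peláez [6] have since obtained the one-loop renormalization group flow and found infrared-safe trajectories. In the related Curci-Ferrari model [7], complex poles were established at one loop in [8]. Nielsen identities make the RGZ poles independent of the gauge parameter [9], provided that the poles are well defined.

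Two obstacles stand in the way of higher orders. First, the ghost is massless and the transverse projector is singular at zero momentum, so the self-energy has a threshold exactly at the pole. We shall see that the third derivative of the one-loop self-energy diverges there. Solving the pole equation by Taylor expansion, as in [5], requires this derivative at four loops. Second, complex poles generate complex branch cuts inside loops [10], and a continuation from Euclidean momenta has to avoid them.

This paper overcomes both obstacles to all orders. The closest precedents are the proofs of infrared finiteness of the quark pole mass [11] and of the complex pole mass of the $W$ boson [12]. We borrow from them the idea of expanding around the exact pole. Those works start from real tree-level masses and do not cover the RGZ Feynman rules. Our main new ingredient is an integration contour, valid for every graph, that reaches a complex pole while keeping the power counting Euclidean.

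Sect. II fixes the conventions. Sect. III contains the theorem on the gluon propagator, its proof and the one-loop branch point. The ghost propagator is treated in Sect. IV, and Sect. V gives our conclusions.

## II. A short summary of the RGZ framework

We use the conventions of [5] in four Euclidean dimensions. With $D^{ab}_\mu=\delta^{ab}\partial_\mu-gf^{abc}A^c_\mu$ and $\mathcal M=-\partial_\mu D_\mu$, the action is

$$
\begin{aligned}
S=\int_x\Big[&\tfrac14F^a_{\mu\nu}F^a_{\mu\nu}+b^a\partial_\mu A^a_\mu-\bar c^a\mathcal M^{ab}c^b+\tfrac{m^2}{2}A^a_\mu A^a_\mu+\tfrac{i\lambda^2}{\sqrt{2N}}f^{abc}A^a_\mu(\varphi+\bar\varphi)^{bc}_\mu\\
&+\bar\varphi^{ac}_\mu(\mathcal M+M^2)^{ab}\varphi^{bc}_\mu-\bar\omega^{ac}_\mu(\mathcal M+M^2)^{ab}\omega^{bc}_\mu\Big].
\end{aligned}\tag{1}
$$

Its ultraviolet divergences are removed to all orders by multiplicative renormalization of the fields and parameters [3]. We use the $\overline{\rm MS}$ scheme, measure masses in units of the renormalization scale, and treat them as free parameters. Note that the Faddeev-Popov ghost number is conserved and that $\bar c$ enters only through $\partial_\mu\bar c$.

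The gluon propagator is $\delta^{ab}P_{\mu\nu}(p)\mathcal D_{AA}(z)$, where $P$ is the transverse projector and $z=p^2$. At tree level, with parameters $m_0^2$ and $\lambda_0^2$,

$$
\mathcal D_0(z)=\frac{z+M^2}{(z+m_0^2)(z+M^2)+\lambda_0^4}=\frac{z+M^2}{(z-z_+)(z-z_-)},\tag{2}
$$

$$
m_0^2=-z_+-z_--M^2,\qquad \lambda_0^4=(z_++M^2)(z_-+M^2).\tag{3}
$$

We work in the region

$$
M^2>0,\qquad 4\lambda_0^4>(m_0^2-M^2)^2,\tag{4}
$$

where $\operatorname{Im}z_+>0$ and $z_-=z_+^*$. All four fits reported in [5] lie in it.

Completing the square in $\varphi,\bar\varphi$ gives the matrix of free propagators as a sum of three terms,

$$
\mathbf C(q)=\mathsf w\,\mathcal D_0P\,\mathsf w^T+\frac{\mathbb 1_{\rm gh}}{q^2}+\frac{\mathbb 1_{\rm aux}}{q^2+M^2}.\tag{5}
$$

We call them *gluon*, *ghost* and *auxiliary* lines. The vector $\mathsf w$ has component $1$ along $A$ and $-i\lambda_0^2f^{abc}/[\sqrt{2N}(q^2+M^2)]$ along $\varphi$ and $\bar\varphi$. The constant matrices pair $c$ with $\bar c$ and the localizing fields with their conjugates. The field $b$ occurs in no vertex.

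## III. The gluon propagator

### A. Main result

Write $z=\zeta^2$ and $z_\pm=\zeta_\pm^2$ with $\operatorname{Re}\zeta_\pm>0$, and define

$$
\mathcal W=\{\zeta:\ \arg\zeta_-<\arg\zeta<\arg\zeta_+,\ \ \operatorname{Im}\zeta_-<\operatorname{Im}\zeta<\operatorname{Im}\zeta_+\}.
$$

This convex set contains the Euclidean axis $\zeta>0$ and has corners at $0$ and $\zeta_\pm$.

**Theorem.** *In the region (4), there are unique finite real coefficients $a_n,b_n$ such that, for*

$$
m^2=m_0^2+\sum_{n\ge1}g^{2n}a_n,\qquad \lambda^2=\lambda_0^2+\sum_{n\ge1}g^{2n}b_n,\tag{6}
$$

*every coefficient of $\mathcal D_{AA}=\sum_n g^{2n}\mathcal D_n$ is holomorphic in $\mathcal W$, is bounded as $\zeta\to0$, and obeys*

$$
\mathcal D_n=\frac{R_n}{z-z_+}+K_n+O\Big(|z-z_+|\ln\frac1{|z-z_+|}\Big)\tag{7}
$$

*as $\zeta\to\zeta_+$ in $\mathcal W$. The constants $R_n,K_n$ are finite, and $R_0=(z_++M^2)/(z_+-z_-)\neq0$. The conjugate expansion holds at $z_-$. The coefficients $a_n,b_n$ are analytic in $z_\pm$.*

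Thus $z_\pm$ are the exact poles of the theory with parameters (6). Since (3) is locally invertible and $a_n,b_n$ are analytic, (6) can be inverted order by order. At fixed $(m^2,\lambda^2,M^2)$, the pole positions are therefore power series in $g^2$ with finite coefficients. The same is true in the scheme of [5], which differs from ours by a finite renormalization.

In the proof, $z_+$ and $z_-$ are independent variables in small neighborhoods of a conjugate pair. Positive constants $C,c$ may depend on the graph and on the number of derivatives, but are uniform in these neighborhoods.

### B. Separating the ultraviolet

We first integrate out the short distances in Wilson's manner [13], using a cutoff that preserves analyticity. The propagator has the form $\mathbf C=\mathbf N(q)/\prod_{i=1}^4(q^2-z_i)$, with $\mathbf N$ polynomial and $\{z_i\}=\{0,z_+,z_-,-M^2\}$. Define $\chi$ by

$$
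1-\chi(z)=\prod_{i=1}^4\big(1-e^{-(z-z_i)}\big).
$$

Then $|\chi|\le Ce^{-c|\zeta|^2}$ in $\mathcal W$, and

$$
(1-\chi)\mathbf C=\mathbf N(q)\int_{[0,1]^4}d^4\alpha\;e^{-\sum_i\alpha_i(q^2-z_i)}.\tag{8}
$$

An *effective vertex* is the sum of all connected amputated graphs with given legs and with lines (8), including the counterterms and the shifts (6). The full perturbation series is generated by the effective vertices and the lines $\chi\mathbf C$.

**Lemma 1.** *At each order, the effective vertices are finite for $d\to4$, entire in the momenta and holomorphic in $z_\pm$. They and their derivatives are polynomially bounded when the imaginary parts of the momenta are bounded. Each antighost leg carries a factor of its momentum, and the cofactor has the same properties.*

*Proof.* A subgraph containing a line $\chi\mathbf C$ has no overall ultraviolet divergence, because $\chi$ decreases like a Gaussian. The counterterms of the theory are thus exactly those required by the graphs with lines (8). Hence the poles at $d=4$ cancel in each effective vertex.

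For a single graph, perform the Gaussian loop integrals and divide the $\alpha$ cube into Hepp sectors [14]. Each sector gives a finite sum of terms

$$
\int_{[0,1]^n}d^nv\ \prod_i v_i^{\beta_i(d)}\,F(v,q,d)\,e^{-Q(v,q)}.
$$

Here $\beta_i$ is affine in $d$, and $F$ is smooth in $v$, polynomial in the external momenta $q$ and holomorphic in $z_\pm$. The real quadratic form $Q$ is positive semidefinite, with coefficients smooth in $v$. Integration by parts in $v$ continues this expression to $d=4$. Since $|e^{-Q(v,q)}|\le e^{Q(v,\operatorname{Im}q)}$, every Laurent coefficient has the stated properties. The last assertion follows by regarding $\partial_\mu\bar c$ as the external field. ∎

From now on, graphs consist of effective vertices and the three kinds of lines (5), each multiplied by $\chi$. Tadpoles vanish by Lorentz invariance.

Let $\Pi$ be the transverse self-energy, contracted with $\mathsf w$ at both ends, formed from the graphs that stay connected when any one gluon line is cut. Define the ghost self-energy in the same way with respect to ghost lines. Removing its external antighost factor $p_\mu$ leaves a vector $\Xi_\mu=p_\mu\Xi$. Summing geometric series gives the gluon propagator and the ghost dressing function:

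$$
\mathcal D_{AA}=\mathcal D_0-\frac{\mathcal D_0^2\,\Pi}{1+\chi\mathcal D_0\Pi},\qquad J_{c\bar c}=1-\frac{\Xi}{1+\chi\Xi}.\tag{9}
$$

We also resum the insertions on internal gluon and ghost lines. After absorbing the antighost factor of Lemma 1, these lines become

$$
\widetilde{\mathcal D}\,\mathsf wP\mathsf w^T\quad\text{and}\quad\frac{q_\mu}{q^2}\widetilde J,\qquad
\widetilde{\mathcal D}=\frac{\chi\mathcal D_0}{1+\chi\mathcal D_0\Pi},\quad \widetilde J=\frac{\chi}{1+\chi\Xi}.\tag{10}
$$

The remaining graphs are *skeletons*: no subgraph without external legs is joined to the rest by only two gluon lines or only two ghost lines. The coefficients $\Pi_n,\Xi_n$ of $g^{2n}$ are finite sums of skeletons, whose lines (10) involve only lower orders. The unknowns $a_n,b_n$ do not enter $\Xi_n$, and enter $\Pi_n$ only through the term

$$
a_n+\frac{2\lambda_0^2b_n}{z+M^2}.\tag{11}
$$

### C. The integration contour

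Fix a skeleton and $\sigma>0$. Let $\ell_e=(\vec k_e,x_e)$ be the real line momenta for the external momentum $\bar p=(\vec0,\sigma)$. Then $x$ is a flow of strength $\sigma$ from the entry vertex to the exit vertex, and each spatial component $k^i$ is a flow of strength zero. The idea is to make complex only the part of $x$ that transports the external momentum.

We extract that part by the path decomposition familiar from network flows [15]. List the simple paths $\gamma^1,\gamma^2,\dots$ from entry to exit, with components $\gamma^j_e\in\{0,\pm1\}$. Starting from $x^{(0)}=x$, set

$$
s_j=\min\Big\{\sigma-\sum_{i<j}s_i,\ \min_{e\in\gamma^j}\max\big(\gamma^j_ex^{(j-1)}_e,0\big)\Big\},\qquad x^{(j)}=x^{(j-1)}-s_j\gamma^j.
$$

Each step moves the components toward zero without changing their signs.

We claim that $\sum_js_j=\sigma$. Otherwise the final flow has positive strength, so it is strictly positive along some path $\gamma^j$. But step $j$ left a nonpositive entry on that path, and later steps cannot make it positive.

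Therefore $\tau(x)=\sigma^{-1}\sum_js_j\gamma^j$ is a flow of unit strength. It satisfies $|\tau_e|\le1$, and $\sigma\tau_e$ lies between $0$ and $x_e$. The map $\sigma\tau$ is Lipschitz, with a constant independent of $\sigma$. If entry and exit coincide, we put $\tau=0$.

For a small fixed $\eta>0$, define

$$
t=\frac16\sum_{i=1}^3\sum_\pm\tau(x\pm\eta k^i),\qquad q_e=\big(\vec k_e,\ x_e+(\zeta-\sigma)t_e\big).\tag{12}
$$

The $q_e$ satisfy momentum conservation with external momentum $p=(\vec0,\zeta)$. Put

$$
\zeta_e=\sqrt{q_e^2},\qquad \Delta(\zeta)=\min\{1,|\zeta-\zeta_+|,|\zeta-\zeta_-|\},\qquad\Delta_e=\Delta(\zeta_e).
$$

**Lemma 2.** *Let $\zeta\in\mathcal W$, $\sigma/2<|\zeta|<2\sigma$ and $\ell_e\ne0$. Then:*

*(a) $\zeta_e\in\mathcal W$ and $|\operatorname{Im}q_e|\le|\operatorname{Im}\zeta|$. Both $|q_e|$ and $|\zeta_e|$ lie between $c|\ell_e|$ and $C|\ell_e|$.*

*(b) $\Delta_e\ge c\,\Delta(\zeta)$ and $\Delta_e\ge c\min\{1,|\ell_e-\bar p|,|\ell_e+\bar p|\}$.*

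*Proof.* The bound on $\operatorname{Im}q_e$ follows from $|t_e|\le1$. Assume $\operatorname{Im}\zeta\ge0$, the other case being symmetric, and let $\theta=\arg\zeta_+<\pi/2$.

Suppose first that $|x_e|<\eta|\vec k_e|$. Then $\sigma|t_e|\le2\eta|\vec k_e|$, so $|q_{e4}|\le7\eta|\vec k_e|$ and $\zeta_e=|\vec k_e|(1+O(\eta^2))$. Taking the imaginary part of $\zeta_e^2=q_{e4}^2+\vec k_e^{\,2}$ gives $|\operatorname{Im}\zeta_e|\le8\eta|\operatorname{Im}\zeta|$. For small $\eta$, this proves (a) and gives $\Delta_e\ge c$.

Otherwise, orient the line so that $x_e\ge\eta|\vec k_e|$. The six numbers $x_e\pm\eta k^i_e$ are nonnegative and have mean $x_e$. Hence

$$
q_{e4}=y=u+t_e\zeta,\qquad u=x_e-\sigma t_e\ge0,\qquad0\le t_e\le1.
$$

The argument and imaginary part of $y$ are nonnegative and do not exceed those of $\zeta$. Adding $\vec k_e^{\,2}$ to $y^2$ can only lower the argument and imaginary part of its square root, so $\zeta_e\in\mathcal W$. Both $y^2$ and $\vec k_e^{\,2}$ lie in a sector of opening $2\theta<\pi$, which gives the rest of (a).

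One of the six numbers is at most $x_e-\eta|\vec k_e|/\sqrt3$. Thus $6\sigma(1-t_e)\ge\sigma-x_e+\eta|\vec k_e|/\sqrt3$. Together with $x_e-\sigma=u-\sigma(1-t_e)$, this yields

$$
|\ell_e-\bar p|\le C\,[\,u+\sigma(1-t_e)\,].\tag{13}
$$

Now use the identity

$$
\frac{q_e^2-z_+}{y+\zeta_+}=u+t_e(\zeta-\zeta_+)-(1-t_e)\zeta_++\frac{\vec k_e^{\,2}}{y+\zeta_+}.
$$

All four terms on the right have arguments in $[\theta-\pi,0]$, a sector of opening less than $\pi$. They therefore cannot cancel. Since $|y+\zeta_+|\ge|\zeta_+|$,

$$
|q_e^2-z_+|\ge c\,[\,u+t_e|\zeta-\zeta_+|+(1-t_e)\,].
$$

Also $|\zeta_e-\zeta_-|\ge c$, because $\operatorname{Im}\zeta_e\ge0$. This proves the first inequality in (b). The second follows from the first if $|\zeta-\zeta_+|\ge1$. If not, $\sigma$ is bounded and it follows from (13). ∎

For real $\zeta$ and fixed $\vec k$, the map $x\mapsto q_4$ is Lipschitz and differs from a translation by a bounded map. It has degree one, so the change-of-variables formula with a signed Jacobian [16] gives, for an $L$-loop integrand $I$,

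$$
\int d^{4L}q\ I(q)=\int d^{4L}\ell\ \det\!\Big(\frac{\partial q_4}{\partial x}\Big)\,I\big(q(\ell,\zeta)\big).\tag{14}
$$

The Jacobian is bounded and polynomial in $\zeta$. Suppose that the lines are holomorphic in $\mathcal W$ and that the integral is dominated locally uniformly, as we verify below. By Lemma 2(a), the right side then continues the Euclidean integral to $\mathcal W\cap\{\sigma/2<|\zeta|<2\sigma\}$. Different values of $\sigma$ give the same continuation, since they agree on the real axis. For estimates we take $\sigma=|\zeta|$.

### D. Power counting

Let $T$ be a nonempty set of gluon and ghost lines whose removal leaves $\kappa$ connected components. The number of independent loop momenta carried by $T$ is

$$
\operatorname{rk}T=|T|-\kappa+1.
$$

The *legs* of a component are its external legs and the lines joining it to other components. If $\kappa\ge2$, every component has at least three legs. Indeed, one leg would make it a tadpole. Two legs would make the graph reducible or, by ghost number conservation, would make the component a self-energy insertion. Counting legs gives

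$$
2|T|+2\ge3\kappa\qquad(\kappa\ge2).\tag{15}
$$

The following is a form of Weinberg's sector estimate [17].

**Lemma 3.** *For each line $e$ in a set $\mathcal S$ of gluon and ghost lines, let $d_e$ be the distance from $\ell_e$ to a given point, and let $\nu_e\ge0$. Suppose that*

$$
s(T)=4\operatorname{rk}T-\sum_{e\in T}\nu_e>0
$$

*for all nonempty $T\subset\mathcal S$. Then the integral of $\prod_{\mathcal S}d_e^{-\nu_e}\prod_ee^{-c|\ell_e|^2}$ over the region where all $d_e<1$ is at most $C\max\prod_i s(T_i)^{-1}$. The maximum is over chains $T_1\subset T_2\subset\cdots$ with $\operatorname{rk}T_i=i$, and the bound is uniform in the given points.*

*Proof.* Order the lines by increasing $d_e$, and let $T_i$ be the longest initial segment of rank $i$. Take the first line of each $T_i\setminus T_{i-1}$ as a loop variable and call its distance $\rho_i$. Every line of $T_i\setminus T_{i-1}$ has $d_e\ge\rho_i$. The remaining loop integrals are Gaussian. With $s(T_0)=0$, each ordering thus contributes at most

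$$
C\int_{\rho_1\le\rho_2\le\dots\le1}\prod_i\frac{d\rho_i}{\rho_i}\,\rho_i^{\,s(T_i)-s(T_{i-1})}=C\prod_i\frac1{s(T_i)}.\qquad∎
$$

### E. Induction on the loop order

Let $\vartheta=\zeta\,d/d\zeta$. Write $f\preceq f'$ if $|f|$ is bounded in $\mathcal W$ by $f'$ times a polynomial in $|\zeta|$. We prove that $a_n,b_n$ can be chosen so that $\Pi_n,\Xi_n$ are holomorphic in $\mathcal W$ and

$$
\vartheta^j\Pi_n\preceq\Delta^{1-j},\qquad\vartheta^j\Xi_n\preceq\Delta^{-j}\qquad\text{for all }j\ge0.\tag{16}
$$

Assume this below order $n$; for $n=1$ nothing is assumed. Since $\vartheta^j\mathcal D_0\preceq\Delta^{-1-j}$, the zero of $\Pi$ compensates each additional pole in the expansion of (10). The coefficients of the dressed lines therefore satisfy

$$
\vartheta^j\widetilde{\mathcal D}_k\preceq e^{-c|\zeta|^2}\Delta^{-1-j},\qquad\vartheta^j\widetilde J_k\preceq e^{-c|\zeta|^2}\Delta^{-j}\qquad(k<n).\tag{17}
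$$

**Differentiated integrands.** For real $\zeta$, rescale all loop momenta together with $p$. This shows that $\vartheta$ acts on the integrand as $4L+E$, where $E$ is the Euler operator in all momenta. The operator $E$ annihilates $P$, multiplies $q_\mu/q^2$ by $-1$, and acts as $\vartheta$ on $\widetilde{\mathcal D}$ and $\widetilde J$. It therefore never worsens a singularity at zero momentum.

For the ghost we use $\Xi=\partial\,\Xi_{\mu=1}/\partial p_1$ at $\vec p=0$, routing $p_1$ along a path of ghost lines. These differentiations under the integral are justified by the bounds below, taken at real momenta. We continue the differentiated integrals by (14).

On the contour, $P$, $\mathsf w$ and $1/(q^2+M^2)$ are bounded, together with their Euler derivatives, by Lemma 2(a). By Lemma 1 and (17), the integrand of $\vartheta^j\Pi_n$ is bounded by a sum of terms

$$
(\text{polynomial})\ \prod_ee^{-c|\ell_e|^2}\prod_{\rm gluon}\Delta_e^{-1-j_e}\prod_{\rm ghost}|\ell_e|^{-1}\Delta_e^{-j_e},\qquad\sum_ej_e\le j.\tag{18}
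$$

For $\vartheta^j\Xi_n$, at most one ghost line has an additional factor $|\ell_e|^{-1}\Delta_e^{-1}$.

**Singular lines.** Away from $\zeta_\pm$, Lemma 2(b) gives $\Delta_e\ge c$, so only the factors $|\ell_e|^{-1}$ are singular. Near $\zeta_\pm$, choose a small $r$. Call a line *soft* if $|\ell_e|<r$, and *on shell* if $\ell_e$ is within $r$ of $\bar p$ or $-\bar p$. The two cases exclude each other. Divide the integration domain according to which lines are of each type. By Lemma 2(b), the singular lines have the exponents

$$
\nu_e=\begin{cases}1&\text{soft ghost},\\1+j_e&\text{on-shell gluon},\\ j_e&\text{on-shell ghost}.\end{cases}\tag{19}
$$

For $\Xi_n$, at most one exponent is raised by one.

**Convergence.** Because $\Delta_e\ge c\Delta(\zeta)$, any part of $\sum j_e$ can be removed from the exponents at the cost of the same power of $1/\Delta(\zeta)$. For $\Xi_n$ remove all of it. For $\Pi_n$ keep at most one unit. In both cases $\sum_T\nu_e\le|T|+1$, so that

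$$
s(T)\ge3|T|-4\kappa+3.
$$

This is at least $2$ for $\kappa=1$, and at least $\kappa/2$ for $\kappa\ge2$ by (15). Lemma 3 applies. The same estimate supplies the domination required in (14). We obtain holomorphy in $\mathcal W$, the bound (16) for $\Xi_n$, and

$$
\vartheta^j\Pi_n\preceq\Delta^{-\max(j-1,0)}.
$$

**Fixing the poles.** In particular, $\Pi_n'$ is bounded near $\zeta_\pm$. Since $\mathcal W$ is convex, $\Pi_n$ has finite limits there. By (11), the conditions

$$
\Pi_n(\zeta_+)=\Pi_n(\zeta_-)=0\tag{20}
$$

are two linear equations for $a_n,b_n$. They have a unique solution, because $z_+\ne z_-$ and $\lambda_0\neq0$. With this choice $\Pi_n\preceq\Delta$, which closes the induction.

Any other choice would give $\mathcal D_n$ a double pole by (9), so the coefficients are unique. For $z_-=z_+^*$ the two equations (20) are conjugate, so $a_n,b_n$ are real.

Finally, the integrals are jointly holomorphic in $\zeta$ and $z_\pm$. Their values at $\zeta_\pm$ are locally uniform limits of their values at $(1-\epsilon)\zeta_\pm+\epsilon\in\mathcal W$. Hence $a_n,b_n$ are holomorphic in $z_\pm$.

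### F. Expansion at the pole and positivity violation

It remains to prove (7). We estimate $\vartheta^j\Pi_n$ near $\zeta_+$ for $j=2,3$, now keeping the full exponents (19). There are three cases.

1. If $\kappa=1$, then $s(T)\ge3|T|-j$.

2. If $\kappa\ge2$ and $T$ contains an on-shell ghost, then $\sum_T\nu_e\le|T|-1+j$. By (15),
$$s(T)\ge3|T|-4\kappa+5-j\ge\kappa/2+2-j.$$

3. If $\kappa\ge2$ and $T$ contains no on-shell ghost, every leg of a component is either a soft ghost or carries $x\approx\pm\sigma$. For small $r$, momentum conservation makes the number of legs of the second type even. Ghost number conservation does the same for the first type. Each component then has at least four legs, so $2|T|+2\ge4\kappa$ and $s(T)\ge2\kappa+1-j$.

For $j=2$ all the $s(T)$ are positive, so $\Pi_n''$ is bounded.

For $j=3$ they are nonnegative integers. A zero requires that all three derivatives act on lines of $T$, and that $\kappa=|T|=1$ or $\kappa=|T|=2$. In either case $\operatorname{rk}T=1$. Remove a power $\epsilon\le1$ from one differentiated line, as above. Then $s(T)\ge\epsilon$ for sets of rank one and $s(T)\ge1$ for all others. Lemma 3 gives $|\vartheta^3\Pi_n|\le C\epsilon^{-1}\Delta^{-\epsilon}$. Choosing $\epsilon=1/\ln(e/\Delta)$, we find

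$$
|\Pi_n'''|\le C\ln(e/\Delta).
$$

Integrating from $\zeta_+$ and using (20) yields, with $\delta=z-z_+$,

$$
\Pi_n=c_n\delta+c_n'\delta^2+O\big(|\delta|^3\ln|\delta|^{-1}\big).
$$

Substitution into (9) gives (7). Holomorphy and boundedness at $\zeta\to0$ follow from (9) and (16). This proves the theorem. ∎

Positivity violation is a direct consequence. By (9),

$$
\mathcal D_{AA}^{-1}=\mathcal D_0^{-1}+\Sigma,\qquad\Sigma=\frac{\Pi}{1-(1-\chi)\mathcal D_0\Pi}.
$$

The function $(1-\chi)\mathcal D_0$ is entire, so every coefficient $\Sigma_k$ vanishes at $z_\pm$. Consider the $n$-loop inverse propagator $\Gamma^{[n]}=\mathcal D_0^{-1}+\sum_{k\le n}g^{2k}\Sigma_k$ in the parametrization (6). For any real $g$, it tends to zero at $z_+$.

A Källén-Lehmann integral is holomorphic at $z_+$, even with a signed measure and subtractions. If it equaled $1/\Gamma^{[n]}$ on the Euclidean axis, its product with $\Gamma^{[n]}$ would be $1$ throughout $\mathcal W$, which is impossible. Reflection positivity implies such a representation [18]. It therefore fails for $1/\Gamma^{[n]}$ at every loop order and every coupling.

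### G. The branch point at one loop

We now show that the logarithm in (7) is present. It is convenient to integrate out the localizing fields. Their determinants cancel, and they leave

$$
\frac{\lambda^4}{2N}\int_xf^{abc}A^a_\mu\,[(\mathcal M+M^2)^{-1}]^{bd}f^{edc}A^e_\mu.
$$

Set $G=(-\partial^2+M^2)^{-1}$ and use $f^{abc}f^{edc}f^{bdi}=\frac N2f^{aei}$. For transverse fields, the full cubic action is

$$
S_3=gf^{aei}\int_x\Big[A^a_\mu A^i_\nu\partial_\nu A^e_\mu-\frac{\lambda_0^4}4(GA^a_\mu)A^i_\nu\partial_\nu(GA^e_\mu)\Big].
$$

With $p+k+q=0$, the three-gluon vertex is then $igf^{abc}$ times

$$
V_{\mu\nu\rho}=\delta_{\mu\nu}(p-k)_\rho h_{pk}+\delta_{\nu\rho}(k-q)_\mu h_{kq}+\delta_{\rho\mu}(q-p)_\nu h_{qp},
$$

$$
h_{pq}=1-\frac{\lambda_0^4}{4(p^2+M^2)(q^2+M^2)}.
$$

Partial fractions reduce all one-loop graphs to rational functions regular at $z_+$ and to scalar bubbles. Up to an ultraviolet subtraction, the bubbles are

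$$
B_{ij}(z)=\int\!\frac{d^3k}{(2\pi)^3}\frac{E_i+E_j}{2E_iE_j\,[(E_i+E_j)^2+z]},\qquad E_i=\sqrt{\vec k^2-z_i}.
$$

Every nonzero $E_i$ satisfies $\arg E_i\ge\arg\sqrt{-z_+}$, with equality only for $z_i=z_+$ and $\vec k=0$. Hence the only bubble singular at $z_+$ is the one with $\{z_i,z_j\}=\{0,z_+\}$:

$$
B(z)=\text{const}-\frac1{16\pi^2}\frac{z-z_+}{z}\ln\Big(1-\frac z{z_+}\Big).
$$

It does not occur in the ghost loop. Nor does it occur in the graph with a quartic vertex, whose bubbles all contain a factor $G$. It arises only from the gluon loop,

$$
-\frac N6\int\!\frac{d^4k}{(2\pi)^4}\,\mathcal D_0(k^2)\mathcal D_0(q^2)\,V_{\mu\nu\rho}V_{\mu'\nu'\rho'}P_{\mu\mu'}(p)P_{\nu\nu'}(k)P_{\rho\rho'}(q).
$$

Its coefficient is twice the residue of this integrand at $k^2=0$, $q^2=z_+$, since either line can supply the massless pole. At that point, contraction with $k_\nu$ and with polarizations $\varepsilon\perp p$, $\varepsilon'\perp q$ gives

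$$
\varepsilon_\mu k_\nu\varepsilon'_\rho V_{\mu\nu\rho}=\delta\Big[h_{pq}\,\varepsilon\!\cdot\!\varepsilon'-\frac{2(1-h_{pq})}{M^2}(\varepsilon\!\cdot\!k)(\varepsilon'\!\cdot\!k)\Big].
$$

There we also have $k\cdot q=-k\cdot p=\delta/2$ and $\operatorname{tr}[P(p)P(q)]=3+O(\delta^2)$. The second structure thus contributes only at relative order $\delta^2$. The square, summed over polarizations, is $3h^2\delta^2[1+O(\delta)]$, where (3) gives

$$
h=1-\frac{z_-+M^2}{4(z_++M^2)}.
$$

The residue of $\mathcal D_0(k^2)P_{\nu\nu'}(k)$ at $k^2=0$ is $-\mathcal D_0(0)k_\nu k_{\nu'}$. Up to a function holomorphic at $z_+$, we obtain

$$
\Sigma_1=-\frac{N}{16\pi^2}\frac{\mathcal D_0(0)R_0h^2}{z_+}\,\delta^3\,[1+O(\delta)]\ln\Big(1-\frac z{z_+}\Big).\tag{21}
$$

As a check, put $h=R_0=1$, $z_+=-m^2$ and $\mathcal D_0(0)=1/m^2$. Then (21) becomes $N(z+m^2)^3\ln(1+z/m^2)/(16\pi^2m^4)$, which is the threshold term of the Curci-Ferrari self-energy [7].

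Since $\mathcal D_1=-\mathcal D_0^2\Sigma_1$,

$$
\mathcal D_1=\frac{R_1}{\delta}+K_1+\frac{N}{16\pi^2}\frac{M^2R_0^3h^2}{z_+^2z_-}\,\delta\ln\Big(1-\frac z{z_+}\Big)+O(\delta).\tag{22}
$$

The equality $|z_-+M^2|=|z_++M^2|$ implies $|h|\ge3/4$. The coefficient of the logarithm is therefore nonzero throughout the region (4), and the remainder in (7) cannot be improved.

Equation (21) also shows the divergence of $\Sigma_1'''$ mentioned in the Introduction. Moreover, the one-loop propagator is not a sum of isolated complex poles and a spectral integral along the real axis. This agrees with the conclusion reached in [10] from Dyson-Schwinger equations with bare vertices.

## IV. The ghost propagator

The induction of Sect. III E also controls the ghost. By (9) and (16), every coefficient of $J_{c\bar c}$ is holomorphic in $\mathcal W$ and remains bounded as $\zeta$ approaches $0$ or $\zeta_\pm$. With the parametrization (6), the complex gluon poles therefore induce no poles in the ghost propagator at $z_\pm$, at any order. These statements concern the analytic structure. They do not address the quantitative mismatch with the ghost lattice data reported in [5].

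## V. Conclusions and Outlook

We have proved that the complex conjugate poles of the RGZ gluon propagator persist to all orders in the Landau gauge. They are reached from the Euclidean axis through a domain free of singularities, and their positions and residues are infrared finite. This replaces the one-loop evidence at fitted parameter values [5] by a statement valid at every order in the whole region (4).

The divergent terms produced by a Taylor expansion of the pole equation are avoided by using the exact poles as parameters, as in (6). This gives a well-defined scheme for higher-loop computations. The massless modes turn each pole into a branch point, but the resulting term is never more singular than $\delta\ln\delta$.

Our results hold order by order, and we make no claim about the convergence of the series. The proof does not cover real tree-level poles or the case $M^2=0$. We have also left the gap equations unsolved. Natural next steps are to combine the parametrization (6) with the flows of [6], and to include the logarithm (22) in fits that extract complex poles from lattice data.

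## References

[1] V. N. Gribov, Nucl. Phys. B **139**, 1 (1978).

[2] D. Zwanziger, Nucl. Phys. B **323**, 513 (1989).

[3] D. Dudal, J. A. Gracey, S. P. Sorella, N. Vandersickel and H. Verschelde, Phys. Rev. D **78**, 065047 (2008).

[4] D. Dudal, O. Oliveira and N. Vandersickel, Phys. Rev. D **81**, 074505 (2010); A. Cucchieri, D. Dudal, T. Mendes and N. Vandersickel, Phys. Rev. D **85**, 094513 (2012).

[5] G. P. de Brito and A. D. Pereira, arXiv:2405.07779.

[6] N. Barrios, B. W. Mintz, L. F. Palhares and M. Peláez, arXiv:2612.44196.

[7] M. Tissier and N. Wschebor, Phys. Rev. D **82**, 101701 (2010); **84**, 045018 (2011).

[8] Y. Hayashi and K.-I. Kondo, arXiv:1812.03116.

[9] M. A. L. Capri *et al.*, Phys. Rev. D **95**, 045011 (2017).

[10] J. Horak, J. M. Pawlowski and N. Wink, arXiv:2202.09333.

[11] A. S. Kronfeld, arXiv:hep-ph/9805215.

[12] P. Gambino and P. A. Grassi, arXiv:hep-ph/9907254.

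[13] J. Polchinski, Nucl. Phys. B **231**, 269 (1984).

[14] K. Hepp, Commun. Math. Phys. **2**, 301 (1966); P. Breitenlohner and D. Maison, Commun. Math. Phys. **52**, 11 (1977).

[15] L. R. Ford and D. R. Fulkerson, *Flows in Networks* (Princeton University Press, 1962).

[16] H. Federer, *Geometric Measure Theory* (Springer, 1969).

[17] S. Weinberg, Phys. Rev. **118**, 838 (1960).

[18] K. Osterwalder and R. Schrader, Commun. Math. Phys. **31**, 83 (1973).
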